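\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\tc}{\tau_{co}}
\newcommand{\tac}{\tau_{ac}}
\newcommand{\tw}{\tau_{w}}
\newcommand{\ts}{\tau_{s}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\nac}[1]{\lVert #1\rVert_{ac}}
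\newcommand{\nsup}[1]{\lVert #1\rVert_{\infty}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[A dichotomy for group topologies]{A dichotomy for group topologies on groups of bi-absolutely continuous homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The measure-class preserving homeomorphisms of a compact manifold or of the Cantor space form a group with a natural Polish topology $\tac$. De la Nuez Gonz\'alez showed that a separable group topology strictly finer than the compact-open topology $\tc$ is finer than $\tac$. We remove the assumption of comparability with $\tc$: every group topology of density less than the continuum is either coarser than $\tc$ or finer than the weak topology $\tw$ of ergodic theory. The bound on the density is optimal.

For the Cantor space and for closed manifolds of dimension $2$ or at least $4$ we find a second gap below $\tac$. For the Cantor space and for simply connected closed manifolds of dimension at least $4$ we list all Hausdorff group topologies coarser than $\tac$. There are exactly three for the Cantor space and exactly four for the spheres $S^n$, $n\geq 4$.
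\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A pair $(X,\mu)$ is \emph{admissible} if $\mu$ is an atomless Borel probability measure of full support on $X$, and either
\begin{enumerate}
\item[(I)] $X$ is a compact connected topological manifold of dimension $n\geq1$ and $\mu(\partial X)=0$, or
\item[(II)] $X$ is the Cantor space.
\end{enumerate}
We write $\HH(X)$ for the homeomorphism group of $X$, and $\G=\HH_{bac}(X,\mu)$ for the subgroup of those $g$ such that $g_*\mu$ and $\mu$ have the same null sets.
\end{definition}

Fix an admissible pair and a compatible metric $d$ on $X$. Each $g\in\G$ has a Jacobian $\D(g)\in L^1(\mu)$, defined by $\mu(gA)=\int_A\D(g)\,d\mu$. Put
\[
\nsup g=\sup_{x}d(gx,x),\quad \nac g=\lVert\D(g)-1\rVert_1,\quad
\V_\delta=\{g\in\G\mid\nsup g<\delta\},\quad \W_\delta=\{g\in\V_\delta\mid\nac g<\delta\}.
\]
The sets $\V_\delta$ form a base at the identity for the compact-open topology $\tc$. The sets $\W_\delta$ do so for a Polish group topology $\tac$. This is due to Solecki \cite{Sol} for the interval and to de la Nuez Gonz\'alez \cite[Section 2]{dlN} in general.

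The main theorem of \cite{dlN} applies in case (I), and in case (II) for Bernoulli and Fra\"iss\'e measures. It says that a separable group topology $\tau$ with $\tc\subsetneq\tau$ contains $\tac$, so that no group topology lies strictly between $\tc$ and $\tac$.

\subsection*{A dichotomy}
A third topology comes from ergodic theory. The \emph{weak topology} $\tw$ is the pull-back of the strong operator topology under the Koopman representation
\[
\kappa(g)\xi=(\xi\circ g^{-1})\,\D(g^{-1})^{1/2},\qquad \xi\in L^2(\mu).
\]
It is a Hausdorff group topology. Testing on continuous functions shows that the sets
\[
\M_\delta=\{g\in\G\mid \nac g<\delta,\ \mu(\{x\mid d(gx,x)\geq\delta\})<\delta\}
\]
form a base at the identity for it. Hence $\tac=\tc\vee\tw$. Recall that the density of a topology is the least cardinality of a dense set, and write $\cc=2^{\aleph_0}$.

\begin{thmx}\label{A}
Let $(X,\mu)$ be admissible and let $\tau$ be a group topology on $\G$ of density less than $\cc$. Then exactly one of the inclusions
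\[
\tau\subseteq\tc,\qquad\qquad \tw\subseteq\tau
\]
holds. The bound is optimal: some group topology of density $\cc$ is strictly finer than $\tc$ and does not contain $\tw$.
\end{thmx}

If $\tc\subsetneq\tau$, the first inclusion fails, so $\tau\supseteq\tc\vee\tw=\tac$. This recovers the theorem of \cite{dlN}. In Theorem \ref{A}, however, $\tau$ need not be comparable with $\tc$, separable or Hausdorff.

\subsection*{A second gap}
Since $\tac$ is a join, one can coarsen it either by forgetting Jacobians or by forgetting uniform convergence. To describe the second possibility, call an open subset of $X$ a \emph{cell} if it is homeomorphic to $\R^n$ or to a closed half-space in case (I), and if it is non-compact in case (II). Let $\Sm_\epsilon$ be the set of finite products of elements of $\G$ supported in cells whose union has measure less than $\epsilon$. If $X$ is the Cantor space or a closed manifold of dimension at least $2$, the sets $\W_\epsilon\Sm_\epsilon$ form a base at the identity for a group topology $\ts$ with $\tw\subseteq\ts\subsetneq\tac$ (Observation \ref{o:ts}).

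\begin{thmx}\label{B}
Let $(X,\mu)$ be admissible, where $X$ is the Cantor space or a closed manifold of dimension $2$ or at least $4$. The Hausdorff group topologies on $\G$ coarser than $\tac$ are $\tc$, $\tac$ and the group topologies $\tau$ with $\tw\subseteq\tau\subseteq\ts$.

In particular, no group topology lies strictly between $\ts$ and $\tac$, and every Hausdorff group topology of density less than $\cc$ either equals $\tc$ or contains $\tw$.
\end{thmx}

For a closed manifold let $q:\G\to\Gamma:=\pi_0(\HH(X))$ be the natural map to the mapping class group. Given a group topology $\sigma$ on $\Gamma$, not necessarily Hausdorff, put $\tau_\sigma=\tw\vee q^{-1}(\sigma)$.

\begin{thmx}\label{C}
Let $(X,\mu)$ be as in Theorem \ref{B}.
\begin{enumerate}
\item If $X$ is the Cantor space, then $\G$ has exactly three Hausdorff group topologies coarser than $\tac$, namely $\tc$, $\tw$ and $\tac$.
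\item If $X$ is a manifold, then $\tc$, $\tac$ and the $\tau_\sigma$ are pairwise distinct Hausdorff group topologies coarser than $\tac$. There are no others if and only if $X$ is simply connected and $n\geq4$.
\end{enumerate}
\end{thmx}

For $X=S^n$ we have $\Gamma=\mathbb Z/2$ by the stable homeomorphism theorem \cite{Kir,Qui}, so for $n\geq4$ the list has four members. In dimension one the list is $\{\tc,\tac\}$, by \cite{dlN} and \cite{GG}. Theorems \ref{B} and \ref{C} make no claim about dimension three or about manifolds with boundary. When the list in Theorem \ref{C} is incomplete, we do not enumerate the topologies between $\tw$ and $\ts$.

\subsection*{Earlier work}
As in \cite{dlN}, the proof of Theorem \ref{A} combines almost singular elements near the identity with a lemma on small supports and with fragmentation. In \cite{dlN} those elements come from a martingale argument that needs $\tc\subseteq\tau$. We obtain them from the irreducibility of $\kappa$ and the decomposition of de Leeuw and Glicksberg \cite{dLG}. The lemma on small supports extends \cite[Section 7]{dlN}, using the diagonal arguments of \cite{DNT,RS,Mann}.

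Theorem \ref{B} implies that $\tc$ and $\tw$ are minimal. The statement about $\tc$ parallels results of Gamarnik \cite{Gam} for the homeomorphism group of the Cantor space and of de la Nuez Gonz\'alez \cite{dlN2} for diffeomorphism and homeomorphism groups of smooth manifolds. The plan of treating neighborhoods of arcs first, which is where dimension three is lost, also appears in \cite{dlN2}.

\subsection*{Structure of the paper}
Section \ref{s:prop} collects properties of $\G$. Sections \ref{s:sing} and \ref{s:dens} supply the two main ingredients of Theorem \ref{A}, which is proved in Section \ref{s:A}. Theorems \ref{B} and \ref{C} are proved in Sections \ref{s:B} and \ref{s:C}.

\section{Some properties of $\HH_{bac}(X,\mu)$}\label{s:prop}

Supports are closed. For $O\subseteq X$ open, $\HH_O$ and $\G_O$ consist of the elements of $\HH(X)$ and $\G$ whose support is contained in $O$. We write $[a,b]=aba^{-1}b^{-1}$. The chain rule gives
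\[
\nac{gh}\leq\nac g+\nac h,\quad \nac{g^{-1}}=\nac g,\quad
|\mu(gA)-\mu(A)|\leq\nac g=2\int(1-\D(g))_+\,d\mu .
\]
In particular, $\nac g\leq2\mu(A)$ if $g$ is the identity outside $A$.

When a group topology $\tau$ is under discussion, $\U$ and $\U'$ denote symmetric $\tau$-neighborhoods of the identity. To prove that every $\U$ contains a set of a given kind, it suffices to prove this for $\U^k$, with $k$ independent of $\U$.

\subsection*{Correcting measures}
The next three statements concern case (I).

\begin{fact}[Oxtoby--Ulam \cite{OU}]\label{f:OU}
Any two atomless Borel probability measures on a closed ball that have full support and vanish on the boundary are related by a homeomorphism fixing the boundary pointwise.
\end{fact}

\begin{fact}[Vitali's theorem {\cite[Theorem 2.8]{Mat}}, applied in charts]\label{f:Vit}
Let $\lambda$ be a finite Borel measure on an open set $O\subseteq X\setminus\partial X$, and let $\epsilon>0$. Then $\lambda$-almost all of $O$ is covered by a sequence of disjoint closed balls in $O$, each round in some chart and with $\lambda$-null boundary, whose diameters are less than $\epsilon$ and tend to $0$.
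\end{fact}

\begin{lemma}\label{l:corr}
Let $\nu$ be a finite atomless Borel measure of full support on an open set $O\subseteq X$, vanishing on $\partial X$. For every $\epsilon>0$ there is $k\in\HH(X)$, equal to the identity outside $O$, such that $\nsup k<\epsilon$ and $k_*\nu$ is equivalent to $\mu$ on $O$.
\end{lemma}
\begin{proof}
Take the balls of Fact \ref{f:Vit} for $\mu+\nu$ on $O\setminus\partial X$. On each of them use Fact \ref{f:OU} to carry $\nu$ to a multiple of $\mu$, and extend by the identity.
\end{proof}

It follows that $\G$ is dense in $\HH(X)$. It also follows that every cell $U$ has a \emph{nonsingular chart}: a homeomorphism with $\R^n$ or the half-space under which $\mu$ is equivalent to Lebesgue measure. In such a chart $\G_U$ contains all compactly supported diffeomorphisms and PL homeomorphisms.

In case (II) the following is due to Hevessy and Vejnar \cite[Section 4]{HV}.

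\begin{lemma}
Some homeomorphism $X\to\{0,1\}^{\N}$ carries $\mu$ to a measure equivalent to the uniform product measure.
\end{lemma}
\begin{proof}
In either space, the measures of the clopen subsets of a clopen set $A$ are dense between $0$ and the measure of $A$. By a back-and-forth construction we can therefore build compatibly matched refining sequences of clopen partitions, with mesh tending to $0$, such that at stage $k\geq1$ the relative measures of matched pieces in their parents differ by a factor of at most $\exp(2^{-k})$. The induced homeomorphism distorts measures by a factor of at most $e$.
\end{proof}

The group $\G$ and its topologies depend only on the class of $\mu$. So in case (II) we assume that $\mu$ is the uniform measure on $\{0,1\}^{\N}$. Then any two non-empty clopen sets are related by a piecewise prefix replacement, and such maps preserve the measure class.

\subsection*{Cells}
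A \emph{subcell} of a cell $U$ is a cell contained in $U$ and homeomorphic to it. A cell homeomorphic to $[0,\infty)$ is \emph{exceptional}; such cells occur only when $X$ is an interval.

An \emph{array} is a finite or infinite sequence $\bU=(U_j)$ of disjoint cells, whose diameters tend to $0$ if it is infinite. The products $\prod_jg_j$ with $g_j\in\G_{U_j}$ form a subgroup $\G_\bU$ of $\G$. The array is \emph{$\epsilon$-fine} if $\diam U_j<\epsilon$ for all $j$ and $\sum_j\mu(U_j)<\epsilon$. In that case $\G_\bU\subseteq\W_{2\epsilon}$.

\begin{observation}\label{o:cell}
Let $U$ be a cell.
\begin{enumerate}
\item[(a)] If $K\subseteq U$ is compact and $U'$ is a subcell, then $t(K)\subseteq U'$ for some $t\in\G_U$.
\item[(b)] If $U$ is not exceptional, it contains an infinite array of subcells, and every element of $\G_U$ is a commutator in $\G_U$.
\end{enumerate}
\end{observation}
\begin{proof}
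Part (a) and the first half of (b) are clear in a nonsingular chart, or from prefix replacements. The rest is Anderson's trick \cite{And}. There are $t\in\G_U$ and a subcell $U'$ such that $(t^jU')_{j\geq0}$ is an array: let $t$ be $x\mapsto x/2$ near the origin of a chart, or $wx\mapsto w0x$ on a small cylinder $[w]$. By (a) it suffices to consider $f\in\G_{U'}$. Then $f=[b,t]$ with $b=\prod_{j\geq0}t^jft^{-j}$.
\end{proof}

\subsection*{Local fragmentation}

\begin{fact}[Edwards--Kirby {\cite[proof of Corollary 1.3]{EK}}; see also \cite{Mann}]\label{f:EK}
If $O_1,\dots,O_r$ is an open cover of a compact manifold $X$, then $\HH_{O_1}\cdots\HH_{O_r}$ is a neighborhood of the identity in $\HH(X)$.
\end{fact}

The next lemma transfers this to $\G$; compare \cite[Section 3]{dlN}.

\begin{lemma}\label{l:frag}
In case (I), $\G\cap\HH_{O_1}\cdots\HH_{O_r}=\G_{O_1}\cdots\G_{O_r}$ for all open sets $O_1,\dots,O_r$.
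\end{lemma}
\begin{proof}
We use induction on $r$. Let $g=h_1p\in\G$, where $p=h_2\cdots h_r$ and $h_i\in\HH_{O_i}$. Put $C_i=\supp h_i$ and choose open sets $O_i'\supseteq C_i$ with closure in $O_i$. The measure $p_*\mu$ equals $\mu$ outside $C_2\cup\dots\cup C_r$ and equals $g_*\mu$ outside $C_1$. It is therefore equivalent to $\mu$ outside the union of the open sets
\[
Q_j=(O_1'\cap O_j')\setminus(C_2\cup\dots\cup C_{j-1}),\qquad 2\leq j\leq r.
\]
Apply Lemma \ref{l:corr} to $Q_r,\dots,Q_2$ in turn. This gives $k=k_2\cdots k_r$, with $k_j$ the identity outside $Q_j$, such that $kp\in\G$. Then $h_1k^{-1}=g(kp)^{-1}\in\G_{O_1}$. Since $k_j$ commutes with $h_i$ for $2\leq i<j$, we have $kp=(k_2h_2)\cdots(k_rh_r)$ with $k_jh_j\in\HH_{O_j}$. The induction hypothesis applies to $kp$.
\end{proof}

\begin{corollary}\label{c:frag}
There is $N=N(X)$ such that for every $r>0$ there are finite arrays $\bU^1,\dots,\bU^N$ of cells of diameter less than $r$ for which $\G_{\bU^1}\cdots\G_{\bU^N}$ is a $\tc$-neighborhood of the identity.
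\end{corollary}
\begin{proof}
In case (I), cover $X$ by finitely many compact sets, each lying in a chart. In a chart, the cubes $(z+(-1,1)^n)/k$, $z\in\mathbb Z^n$, fall into $2^n$ disjoint families according to the residue of $z$ modulo $2$. For large $k$, those meeting the compact set give $2^n$ finite arrays of small cells. Apply Fact \ref{f:EK} and Lemma \ref{l:frag} to the unions of all these arrays.

In case (II), take $N=2$ and the arrays $([w]\setminus\{w11\cdots\})_{|w|=k}$ and $([w]\setminus\{w00\cdots\})_{|w|=k}$. The product contains every element that preserves each cylinder of length $k+1$.
\end{proof}

\section{Almost singular elements near the identity}\label{s:sing}

\begin{lemma}\label{l:irr}
The representation $\kappa$ is irreducible.
\end{lemma}
\begin{proof}
Let $U$ be a cell and let $\xi$ be fixed by $\kappa(\G_U)$. For compact $K\subseteq U$ and $t\in\G_U$ we have $\int_K|\xi|^2\,d\mu=\int_{tK}|\xi|^2\,d\mu$, and $\mu(tK)$ can be made arbitrarily small. So the fixed vectors of $\G_U$ are exactly those vanishing on $U$.

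An orthogonal projection commuting with $\kappa(\G)$ therefore commutes with multiplication by $1_U$ for every cell $U$, and hence with $L^\infty(\mu)$. Thus it is multiplication by $1_A$, where $A$ is $\G$-invariant up to null sets.

In case (I), translations of a nonsingular chart $\R^n$ agree on compact sets with elements of $\G$. So $A$ is null or conull in each such chart, and by connectedness in $X$. In case (II), $A$ is invariant under changes of finitely many digits, and Kolmogorov's zero-one law applies.
\end{proof}

\begin{proposition}\label{p:sing}
Let $\tau$ be any group topology on $\G$ with $\tw\nsubseteq\tau$. For all $\U$ and $\epsilon>0$ there are $g\in\U$ and an open cover $X=O\cup O'$ with $\mu(O)<\epsilon$ and $\mu(gO')<\epsilon$.
\end{proposition}
\begin{proof}
We follow the idea of \cite{dLG}. The vectors $\xi$ such that $\kappa(g)\xi\to\xi$ as $g\to\Id$ in $\tau$ form a closed invariant subspace $E$. It is proper because $\tw\nsubseteq\tau$. By Lemma \ref{l:irr}, $E=0$.

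Let $C_\U$ be the closed convex hull of $\kappa(\U)1$, let $r_\U$ be its distance from $0$, and let $r=\sup_\U r_\U\leq1$. The sets $C'_\U=\{\xi\in C_\U\mid\lVert\xi\rVert_2\leq r\}$ are closed and non-empty, and they decrease with $\U$. By the parallelogram law,
\[
(\diam C'_\U)^2\leq4(r^2-r_\U^2)\longrightarrow0 .
\]
So they have a common point $\xi_0$, of norm $r$. For $g\in\U$, both $\xi_0$ and $\kappa(g)\xi_0$ lie in $C'_{\U^2}$. Hence $\xi_0\in E$ and $r=0$.

Thus $0\in C_\U$ for every $\U$, and some $g\in\U$ satisfies $\int\D(g)^{1/2}\,d\mu=\langle\kappa(g)1,1\rangle<\epsilon$. For $A=\{\D(g)\geq1\}$, both $\mu(A)$ and $\mu(g(X\setminus A))=\int_{X\setminus A}\D(g)\,d\mu$ are at most this integral. By regularity we can take for $O$ and $O'$ suitable neighborhoods of $A$ and $X\setminus A$.
\end{proof}

\section{Topologies of density less than the continuum}\label{s:dens}

\begin{proposition}\label{p:fine}
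Let $\tau$ be a group topology on $\G$ of density less than $\cc$. For every $\U$ there is $\epsilon>0$ such that $\G_\bU\subseteq\U^{128}$ for every finite $\epsilon$-fine array $\bU$.
\end{proposition}
\begin{proof}
Fewer than $\cc$ left translates of $\U$ cover $\G$. Consequently:
\begin{equation}\label{e:pig}
\text{if $(g_i)_{i\in I}$ is a family in $\G$ with $|I|=\cc$, then $g_i^{-1}g_j\in\U^2$ for some $i\neq j$.}
\end{equation}
Suppose that $\U^2$ were nowhere dense in the perfect Polish space $(\G,\tac)$. Then the relation $g^{-1}h\in\U^2$ would be nowhere dense in $\G^2$. Mycielski's theorem \cite[Theorem 19.1]{Kec} would give a Cantor set of pairwise unrelated elements, contradicting \eqref{e:pig}. Hence the $\tac$-closure of $\U^4$ contains $\W_{2\epsilon}$ for some $\epsilon>0$. Fix this $\epsilon$.

In Steps 1 to 4, $\bU=(U_j)$ is an $\epsilon$-fine array without exceptional cells. A \emph{refinement} of $\bU$ is an array $(U'_j)$ with $U'_j$ a subcell of $U_j$.

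\emph{Step 1: there is a refinement $\bU'$ such that every $a\in\G_{\bU'}$ agrees on $\bigcup_j U'_j$ with an element of $\U^2$ that is the identity outside $\bigcup_j U_j$.}
Choose disjoint subcells $U_{j,k}\subseteq U_j$, $k\geq1$, with $\diam U_{j,k}<1/k$. Suppose that each refinement $(U_{j,k})_j$ fails, as witnessed by an element $a_k$. For a set $A$ of positive integers put $a_A=\prod_{k\in A}a_k$. By \eqref{e:pig} and the symmetry of $\U$, there are $A$, $B$ and $k\in A\setminus B$ with $a_B^{-1}a_A\in\U^2$. This element agrees with $a_k$ on $\bigcup_jU_{j,k}$ and is the identity outside $\bigcup_j U_j$, a contradiction.

\emph{Step 2: there is a refinement $\bU''$ with $\G_{\bU''}\subseteq\U^8$.}
Apply Step 1 to $\bU$, and then to $\bU'$ to get $\bU''$. Let $a,b\in\G_{\bU''}$. Some $\hat a\in\U^2$ agrees with $a$ on $\bigcup_j U_j'$. Some $\hat b\in\U^2$ agrees with $b$ on $\bigcup_j U''_j$ and is the identity outside $\bigcup_j U'_j$. Then $[a,b]=[\hat a,\hat b]\in\U^8$, and Observation \ref{o:cell}(b) applies.

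Now let $f=\prod_j f_j\in\G_\bU$. Choose a compact set $K_j\subseteq U_j$ containing $\supp f_j$ and a subcell of $U''_j$. Choose $t_j\in\G_{U_j}$ with $t_j(K_j)\subseteq K_j\cap U''_j$.

\emph{Step 3: if $\bU$ is finite, then $f\in\U^{16}$.}
The condition that $h(K_j)\subseteq U''_j$ for all $j$ is $\tac$-open in $h$, and $\prod_j t_j\in\W_{2\epsilon}$ satisfies it. So some $h\in\U^4$ satisfies it, and then $hfh^{-1}\in\G_{\bU''}$.

\emph{Step 4: if $\bU$ is infinite, then $f\in\U^{28}$.}
For real $\lambda>0$ put $h_\lambda=\prod_jt_j^{\lfloor\lambda j\rfloor}$. By \eqref{e:pig} there are $\lambda>\lambda'$ with $h=h_{\lambda'}^{-1}h_\lambda\in\U^2$. There is $j_0$ such that $h$ acts on $U_j$ as a positive power of $t_j$ for all $j\geq j_0$. So $h(K_j)\subseteq U''_j$ for these $j$, and $\prod_{j\geq j_0}f_j\in\U^{12}$. Step 3 applies to the remaining factors.

\emph{Step 5: if $U$ is an exceptional cell with diameter and measure less than $\epsilon$, then $\G_U\subseteq\U^{56}$.}
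Let $f\in\G_U$ and work in a nonsingular chart $[0,\infty)$. Choose $x_j\downarrow0$ with $\supp f\subseteq[0,x_0]$ and $x_{j+1}<f^{\pm1}(x_j)$. Let $f'$ be the identity on $[x_0,\infty)$ and on each $[x_{4j+3},x_{4j+2}]$, equal to $f$ on each $[x_{4j+1},x_{4j}]$, and affine on the intervals in between. Both $f'$ and $f'^{-1}f$ lie in $\G_U$ and fix pointwise a sequence of intervals converging to $0$. So each belongs to the group of an infinite array of open intervals in $U$, and Step 4 applies.

An array has at most two exceptional cells, and $16+2\cdot56=128$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s:A}

Assume that $\tau$ has density less than $\cc$ and that $\tw\nsubseteq\tau$. Given $\U$, take $\epsilon$ from Proposition \ref{p:fine} and then $g\in\U$, $O$, $O'$ from Proposition \ref{p:sing}. Choose $r<\epsilon$ so small that every set of diameter less than $r$ lies in $O$ or in $O'$, and has image under $g$ of diameter less than $\epsilon$.

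Let $\bU^1,\dots,\bU^N$ be given by Corollary \ref{c:frag}. The cells of $\bU^i$ that lie in $O$ form an $\epsilon$-fine array. The images under $g$ of its other cells form an $\epsilon$-fine array as well. Hence
\[
\G_{\bU^i}\subseteq\U^{128}\,g^{-1}\,\U^{128}\,g\subseteq\U^{258}.
\]
So $\U^{258N}$ is a $\tc$-neighborhood of the identity, and $\tau\subseteq\tc$.

For the remaining assertions, let $\tau^*$ be the group topology with basic neighborhoods
\[
\{g\in\V_\delta\mid g|_F=\Id\},\qquad \delta>0,\quad F\subseteq X\text{ finite}.
\]
It is strictly finer than $\tc$, and its density is at most $|\G|=\cc$. Given $\delta$ and $F$, choose a finite array $\bU$ of cells of diameter less than $\delta$ that miss $F$, and a compact subset $K$ of their union with $\mu(K)>3/4$. By Observation \ref{o:cell}(a), some $g\in\G_\bU$ has $\mu(gK)<1/4$, so $\nac g>1/2$. Thus $\tw\nsubseteq\tau^*$, and by the first part the density of $\tau^*$ is exactly $\cc$. In particular $\tw\nsubseteq\tc$, so the two alternatives exclude each other. \qed

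\section{The second gap: proof of Theorem \ref{B}}\label{s:B}

From now on $X$ is the Cantor space or a closed manifold of dimension $n\geq2$. For $O$ open, let $\G^0_O$ be the group generated by the $\G_U$ with $U\subseteq O$ a cell. Thus $\Sm_\epsilon=\bigcup_{\mu(O)<\epsilon}\G^0_O$.

In the manifold case any two points are joined by a null arc, for instance one that is piecewise linear in nonsingular charts. If $O$ is connected, then $\G^0_O$ acts $m$-transitively on $O$ for every $m$, because the complement of a finite set in $O$ is connected.

\begin{observation}\label{o:ts}
The sets $\W_\epsilon\Sm_\epsilon$ form a base at the identity for a group topology $\ts$. We have $\tw\subseteq\ts\subseteq\tac$ and $\tc\nsubseteq\ts$.
\end{observation}
\begin{proof}
The set $\Sm_\epsilon$ is symmetric, $\Sm_\epsilon^2\subseteq\Sm_{2\epsilon}$, and $w\Sm_\epsilon w^{-1}\subseteq\Sm_{2\epsilon}$ for $w\in\W_\epsilon$. For fixed $g$, absolute continuity gives $g\Sm_\delta g^{-1}\subseteq\Sm_\epsilon$ when $\delta$ is small. The axioms for a base follow. We have $\tw\subseteq\ts$ because $\W_\epsilon\cup\Sm_\epsilon\subseteq\M_{2\epsilon}$, and $\ts\subseteq\tac$ is clear. Finally, each $\Sm_\epsilon$ contains elements that move a given point arbitrarily close to any other.
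\end{proof}

\subsection*{Slides}
Let $U$ be a cell of a manifold, with a nonsingular chart. Write points as $(t,y)$, where $t$ is any one of the coordinates. A \emph{slide} is a map $(t,y)\mapsto(\theta_{\rho(y)}(t),y)$, where $\theta$ is the flow of a compactly supported smooth vector field on $\R$ and $\rho\in C_c^\infty(\R^{n-1})$.

\begin{lemma}\label{l:slide}
For every $\delta>0$, a slide is a product of $2^{n-1}$ elements $f_i$ with the following property. There is a finite union $L_i$ of disjoint straight segments such that, for every neighborhood $O$ of $L_i$, some $v\in\G_U\cap\V_\delta$ satisfies $vf_iv^{-1}\in\G_O$.
\end{lemma}
\begin{proof}
Let $\theta$ be supported in $[-R,R]$, and fix $\chi\in C^\infty_c(\R)$ equal to $1$ there. Cover $\supp\rho$ by $2^{n-1}$ finite families of disjoint open cubes $Q$, so small that every slice $\{t\}\times Q$ with $t\in\supp\chi$ has $d$-diameter less than $\delta$. Write $\rho=\sum_i\rho_i$, with $\rho_i$ smooth and supported in the cubes of the $i$-th family. The slides $f_i$ defined by $\theta$ and $\rho_i$ have the given slide as their product.

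Let $L_i$ be the product of $[-R,R]$ with the set of centers of the cubes in the $i$-th family. Let $\psi$ be a smooth flow, supported in these cubes, that contracts $\supp\rho_i$ towards the centers. Then $v(t,y)=(t,\psi_{T\chi(t)}(y))$ works for large $T$.
\end{proof}

\begin{lemma}\label{l:nonH}
No Hausdorff group topology is coarser than both $\tc$ and $\ts$.
\end{lemma}
\begin{proof}
In a topology coarser than both, each $\U$ contains $\V_\delta\cup\Sm_\delta$ for some $\delta\in(0,1)$.

In the manifold case, each $L_i$ has a neighborhood of measure less than $\delta$ that is a disjoint union of cells. So every slide lies in $\U^{3\cdot2^{n-1}}$, and hence in every neighborhood of the identity.

In the Cantor case let $f$ flip the first digit. Write $f=f_0f_1$, where $f_i$ is the restriction of $f$ to $\{x\mid x_k=i\}$, extended by the identity, and $k$ is large. An element of $\V_\delta$ preserving each cylinder of length $k-1$ carries this set into a cell of measure less than $\delta$. So $f\in\U^6$ for every $\U$.
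\end{proof}

\subsection*{Absorbed sets}
For the rest of the section, $X$ is as in Theorem \ref{B}. The main step is the following.

\begin{proposition}\label{p:gap}
If $\tau\subseteq\tac$ is a Hausdorff group topology with $\tc\nsubseteq\tau$, then $\tau\subseteq\ts$.
\end{proposition}

Fix such a $\tau$. We must show that every $\U$ contains some $\Sm_\epsilon$. Say that $\U$ \emph{absorbs} an open set $O$ if $\G_O\subseteq\U$, and that it absorbs a compact set if it absorbs a neighborhood of it. If $\U$ absorbs $O$, then $g\U g^{-1}$ absorbs $gO$. If $\W_\delta\subseteq\U$, then $\U$ absorbs every open set of diameter less than $\delta$ and measure less than $\delta/2$.

\begin{lemma}\label{l:long}
There are a point $x_0$ and a neighborhood $Z_0$ of $x_0$ with the following property. For every neighborhood $Z$ of $x_0$, every $\U$ absorbs a cell that meets both $Z$ and $X\setminus Z_0$.
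\end{lemma}
\begin{proof}
There is $c>0$ such that all the sets
\[
A_\U=\{x\mid d(gx,x)\geq c\text{ for some }g\in\U\}
\]
are non-empty. By compactness some $x_0$ lies in the closure of all of them. Let $Z_0$ be the open ball of radius $c/2$ about $x_0$. Given $Z$ and $\U$, take a cell $B$ absorbed by $\U$ with $x_0\in B\subseteq Z\cap Z_0$.

We use a standard double commutator, as in \cite{GG}. Choose non-commuting $a,b\in\G_B$. If $gB\cap B=\emptyset$, then $[[g,a],b]=[a^{-1},b]\neq\Id$. On the other hand, $[[g,a],b]\to\Id$ as $g\to\Id$. Since $\tau$ is Hausdorff, there is $\U'\subseteq\U$ such that $gB$ meets $B$ for all $g\in\U'$.

Choose $g\in\U'$ and $x\in B$ with $d(gx,x)\geq c$. The cell $gB$ meets $Z$, contains $gx\notin Z_0$, and is absorbed by $\U^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gap} for the Cantor space]
Take $Z\subsetneq Z_0$ clopen in Lemma \ref{l:long}. Given disjoint non-empty clopen sets $A$ and $A'$, some element of $\G$ carries $Z$ into $A$ and $X\setminus Z_0$ into $A'$. So every neighborhood of the identity absorbs an open set meeting both $A$ and $A'$.

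Let $\W_\delta\subseteq\U$. Take a clopen partition $A_0,\dots,A_m$ of $X$ into non-empty sets of diameter less than $\delta$ and measure less than $\delta/4$. Choose $\U'$ with $\U'^m\subseteq\U$. For $j\geq1$, let $O_j$ be an open set absorbed by $\U'$ that meets $A_0$ and $A_j$. Choose pairwise disjoint non-empty clopen sets
\[
E_0\subseteq A_0,\qquad E_j\subseteq O_j\cap A_j,\qquad E'_j\subseteq O_j\cap A_0\qquad(1\leq j\leq m).
\]
Let $u_j\in\G_{O_j}$ swap $E_j$ with $E'_j$ and fix all other points. Then $u=u_1\cdots u_m\in\U$ maps $\bigcup_{j\geq0}E_j$ into $A_0$.

Let $\epsilon=\min_j\mu(A_j)$ and $s\in\Sm_\epsilon$. The support of $s$ lies in a clopen set $C$ with $\mu(C)<\epsilon$. Since $A_j\nsubseteq C$, there are cells $B_j\subseteq A_j$ that contain $C\cap A_j$, meet $E_j$, and satisfy $\sum_j\mu(B_j)<\delta/2$. Observation \ref{o:cell}(a) gives $v\in\prod_j\G_{B_j}\subseteq\W_\delta$ with $v(C)\subseteq\bigcup_jE_j$. Then $uv(C)\subseteq A_0$, and $\U$ absorbs $A_0$. Hence $s\in\U^5$.
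\end{proof}

\subsection*{Absorbing segments}
Now let $X$ be a manifold. The next two lemmas hold in any nonsingular chart.

\begin{lemma}\label{l:cross}
Let $P=[a,b]\times Q$, where $Q$ is a closed $(n-1)$-cube. Every $\U$ absorbs a path in $P$ from $\{a\}\times Q$ to $\{b\}\times Q$.
\end{lemma}
\begin{proof}
Since $\G$ is transitive, we may assume that the point $x_0$ of Lemma \ref{l:long} is the origin of the chart. Fix $r$ with $[-r,r]^n\subseteq Z_0$. Every $\U'$ absorbs a path from $(-r/2,r/2)^n$ to the complement of $[-r,r]^n$. A subpath joins the two ends of one of the $2n$ boxes $\{x\in[-r,r]^n\mid\pm x_i\geq r/2\}$.

Each of these boxes is carried onto $P$, ends to ends, by an orientation-preserving affine map. On the box this map agrees with a compactly supported diffeomorphism $f_l\in\G$. It remains to choose $\U'$ with $f_l\U'f_l^{-1}\subseteq\U$ for all $l\leq 2n$.
\end{proof}

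We have no control over the shape of this path. We compensate by concatenating many short ones and using the following fact, which is the only reason for excluding $n=3$. It follows from the PL Schoenflies theorem for $n=2$, and from Zeeman's unknotting theorem \cite{Zee}, \cite[Chapter 7]{RoS} for $n\geq4$.

\begin{fact}\label{f:unknot}
Let $n=2$ or $n\geq4$, and let $P$ be an $n$-dimensional box. Two PL arcs in $P$ with the same endpoints, meeting $\partial P$ exactly in these endpoints, are related by a PL homeomorphism of $P$ that fixes $\partial P$ pointwise.
\end{fact}

\begin{lemma}\label{l:seg}
Every $\U$ absorbs every finite union of disjoint straight segments.
\end{lemma}
\begin{proof}
An element supported in a disjoint union of thin boxes is a product of elements supported in the individual boxes. So it suffices to treat one segment, say $\beta=[0,1]\times\{0\}$.

Let $\W_\delta\subseteq\U$. Choose $m$ so large that the boxes
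\[
P_j=[\tfrac{j-1}m,\tfrac jm]\times[-\tfrac1m,\tfrac1m]^{n-1},\qquad1\leq j\leq m,
\]
have $d$-diameter less than $\delta$ and total measure less than $\delta/2$. Only then choose $\U'$ with $\U'^{6m}\subseteq\U$. Let $B_0,\dots,B_m$ be small disjoint closed round balls, absorbed by $\U'$, centered at the points $p_j=(j/m,0)$.

Apply Lemma \ref{l:cross} to a thin box in the interior of $P_j$ whose ends lie in the interiors of $B_{j-1}$ and $B_j$. After approximating the path and passing to a subarc, we get a PL arc in the interior of $P_j$ that is absorbed by $\U'$, joins $B_{j-1}$ to $B_j$, and meets these balls only at its endpoints. Add the radii to $p_{j-1}$ and $p_j$. The result is a PL arc $\alpha_j\subseteq P_j$ that meets $\partial P_j$ only in $p_{j-1}$ and $p_j$, and is the concatenation of three arcs absorbed by $\U'$.

By Fact \ref{f:unknot} there is $v\in\G$ that is the identity outside the interiors of the $P_j$, preserves each $P_j$, and carries $\beta\cap P_j$ to $\alpha_j$. In particular $v\in\W_\delta\subseteq\U$. Put $\U''=v^{-1}\U'v$. There are $0=t_0<\dots<t_{3m}=1$ such that $\U''$ absorbs each segment $\beta_i=[t_{i-1},t_i]\times\{0\}$.

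For $i<3m$, flowing in the first coordinate inside an absorbed neighborhood of $\beta_i$ gives $u_i\in\U''$ that maps $[t_{i-1},1]\times\{0\}$ into $[t_i,1]\times\{0\}$. Then $u=u_{3m-1}\cdots u_1$ maps $\beta$ into $\beta_{3m}$. So $\beta$ is absorbed by
\[
u^{-1}\U''u\subseteq\U''^{6m}\subseteq v^{-1}\U v\subseteq\U^3.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:smallcell}
For every $\U$ there is $\epsilon>0$ such that $\U$ absorbs all cells of measure less than $\epsilon$.
\end{lemma}
\begin{proof}
Let $\W_\delta\subseteq\U$, and let $U$ be a cell with $\mu(U)<\delta/2$. Fix a nonsingular chart of $U$. The elements $v$ of Lemma \ref{l:slide} lie in $\W_\delta$, and $\U$ absorbs each $L_i$ by Lemma \ref{l:seg}. So every slide in $U$ lies in $\U^{3\cdot2^{n-1}}$. For any $g\in\G_U$, a product of $n$ slides, one in each direction, carries $\supp g$ into a neighborhood of the origin absorbed by $\U$. Hence $\G_U\subseteq\U^{3n2^n+1}$.
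\end{proof}

An element of $\Sm_\epsilon$ may involve any number of cells. To deal with this we shrink them all with a single conjugation.

\begin{observation}\label{o:bigcell}
If $O$ is open and connected and $\eta>0$, there is a cell $B\subseteq O$ with $\mu(O\setminus B)<\eta$.
\end{observation}
\begin{proof}
By Fact \ref{f:Vit} there are a finite array $(U_i)$ in $O$ and compact sets $K_i\subseteq U_i$ with $\mu(O\setminus\bigcup_i K_i)<\eta$. Fix a cell $B_0\subseteq O$. By multiple transitivity and Observation \ref{o:cell}(a), some $g\in\G^0_O$ maps $\bigcup_i K_i$ into $B_0$. Take $B=g^{-1}B_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gap} for manifolds]
Given $\U$, take $\epsilon<1$ from Lemma \ref{l:smallcell}. Let $s\in\Sm_\epsilon$. Write $s=f_1\cdots f_m$ with $f_i\in\G_{U_i}$, where the $U_i$ are cells and $C=\bigcup_i\overline{U_i}$ lies in an open set $O$ with $\mu(O)<\epsilon$. Discard the components of $O$ that miss $C$, and join the others by thin neighborhoods of null arcs. We may thus assume that $O$ is connected. As $O$ is not compact, $\mu(O\setminus C)>0$.

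Choose $\U'$ with $\U'^m\subseteq\U$, and let $\epsilon'$ correspond to $\U'$ in Lemma \ref{l:smallcell}. By Observation \ref{o:bigcell} there are a cell $B\subseteq O$ and a compact set $K\subseteq B$ with
\[
\mu(O\setminus K)<\min\{\epsilon',\mu(O\setminus C)\}.
\]
Then $B\setminus C\neq\emptyset$, so some $h\in\G_B\subseteq\U$ satisfies $h^{-1}(K)\subseteq B\setminus C$. Now $h(C)\subseteq O\setminus K$, so $\U'$ absorbs every cell $h(U_i)$. Hence $hsh^{-1}\in\U'^m\subseteq\U$ and $s\in\U^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\tau\subseteq\tac$ be a Hausdorff group topology. It is separable. If $\tc\subseteq\tau$, then Theorem \ref{A} gives $\tau\in\{\tc,\tac\}$. Otherwise $\tau\subseteq\ts$ by Proposition \ref{p:gap}. Then $\tau\nsubseteq\tc$ by Lemma \ref{l:nonH}, and $\tw\subseteq\tau$ by Theorem \ref{A}. Conversely, all the listed topologies are Hausdorff and coarser than $\tac$. The final assertions follow from this and from Theorem \ref{A}.
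\end{proof}

\section{Between $\tw$ and $\ts$: proof of Theorem \ref{C}}\label{s:C}

Part (1) of Theorem \ref{C} follows from Theorem \ref{B} and the next lemma.

\begin{lemma}
If $X$ is the Cantor space, then $\ts=\tw$.
\end{lemma}
\begin{proof}
Given $\epsilon\in(0,1)$, take a clopen partition $(A_j)$ of mesh less than $\epsilon$. Let $\delta<\epsilon/3$ be smaller than the measures of the pieces and the distances between them. For $g\in\M_\delta$ we can choose clopen sets $E_j\subsetneq A_j\cap g^{-1}A_j$ of total measure greater than $1-\delta$. Since $A_j\setminus E_j$ and $A_j\setminus gE_j$ are non-empty, some $w\in\G$ preserves each $A_j$ and agrees with $g$ on each $E_j$. Then $s=w^{-1}g\in\Sm_\delta$ and $\nac w\leq\nac g+\nac s<3\delta$. Thus $\M_\delta\subseteq\W_\epsilon\Sm_\epsilon$.
\end{proof}

Now let $X$ be a closed manifold with $n\geq2$, and put $\G_0=\ker q$. By Alexander's trick, an element of $\G^0_O$ is isotopic to the identity by an isotopy supported in $O$. Hence $\G_0$ contains every $\Sm_\epsilon$. By Corollary \ref{c:frag} it is $\tc$-open, and so it is $\ts$-open. The map $q$ is onto because $\G$ is dense in $\HH(X)$.

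\begin{lemma}\label{l:sc}
If $X$ is simply connected and $n\geq3$, then $\ts$ and $\tw$ agree on $\G_0$.
\end{lemma}
\begin{proof}
Given $\epsilon>0$, choose $\delta<\epsilon/10$ such that any two points at distance less than $\delta$ lie in a cell of diameter less than $\epsilon/2$. We show that every $g\in\M_\delta\cap\G_0$ lies in $\W_\epsilon\Sm_\epsilon$.

Inside the open set $\{x\mid d(gx,x)<\delta\}$ choose a finite array $\bU=(U_i)_{i\leq m}$ of cells of diameter less than $\delta$. By Fact \ref{f:Vit} we can do this so that $V=\bigcup_i U_i$ contains a compact set $K$ with $\mu(K)>1-\delta$. Pick $x_i\in U_i$ such that the sets $\{x_i,gx_i\}$ are pairwise disjoint, and put $F=\{x_1,\dots,x_m\}$.

Finitely many arcs cannot disconnect a manifold of dimension at least $3$ \cite[Chapter IV]{HW}. So the sets $\{x_i,gx_i\}$ lie in disjoint arcs of diameter less than $\epsilon/2$. Using thin connected neighborhoods of these arcs, we find $v\in\G_0\cap\V_{\epsilon/2}$ such that $p=v^{-1}g$ fixes $F$ pointwise.

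Removing finitely many points from $X$ leaves it simply connected. By the Fadell--Neuwirth fibrations \cite{FN}, the space of ordered $m$-tuples of distinct points of $X$ is therefore simply connected. Evaluation at $(x_1,\dots,x_m)$ is a fiber bundle from $\HH(X)$ to this space. Hence $p$ is isotopic to the identity through homeomorphisms fixing $F$.

Cover $X$ by $V$ and finitely many cells disjoint from $F$. Cut the isotopy into short steps and apply Fact \ref{f:EK} to each step. In each step, the factor supported in $V$ must fix $F$. Conjugation by such a factor preserves the class of cells disjoint from $F$, so we can move all these factors to the left. This gives $p\in\HH_V\HH_{B_1}\cdots\HH_{B_k}$, where the $B_l$ are cells disjoint from $F$. After shrinking them, we may assume that they miss a closed neighborhood $D$ of $F$. By Lemma \ref{l:frag},
\[
p=as',\qquad a\in\G_V=\G_\bU,\quad s'\in\G^0_{X\setminus D}.
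\]

Choose $e\in\G_\bU$ with $e(K)\subseteq D$. Then $s=e^{-1}s'e\in\G^0_{X\setminus K}\subseteq\Sm_\delta$ and $ge=vaes$. Therefore
\[
g=ws,\qquad w=(ge^{-1}g^{-1})\,v\,(ae).
\]
Each $gU_i$ has diameter at most $3\delta$, so $\nsup w\leq3\delta+\epsilon/2+\delta<\epsilon$. Also $\nac w\leq\nac g+\nac s<3\delta$.
\end{proof}

For the next two lemmas, given $\delta>0$, use Fact \ref{f:Vit} to fix a finite array $\bU=(U_i)$ of cells of diameter less than $\delta$, and closed balls $K_i\subseteq U_i$ with null boundary and total measure greater than $1-\delta/2$. Fix also points $x_i\in U_i$.

\begin{lemma}\label{l:dense}
If $g\in\G$ fixes every $x_i$, there are $a,b\in\G_\bU$ such that $agb\in\M_\delta$ and each $b(K_i)$ lies in the component of $x_i$ in $U_i\cap g^{-1}U_i$. In particular $q(\M_\delta)=\Gamma$.
\end{lemma}
\begin{proof}
By Observation \ref{o:cell}(a), choose $b_0\in\G_\bU$ mapping each $K_i$ into that component, and then $a\in\G_\bU$ with $K_i\subseteq agb_0(K_i)\subseteq U_i$. By Fact \ref{f:OU} there is $k\in\G_\bU$, preserving each $K_i$, such that $agb_0k$ has constant Jacobian on each $K_i$. These constants are at least $1$. With $b=b_0k$ we get $\nac{agb}\leq2\mu(X\setminus\bigcup_i K_i)<\delta$, and $agb$ moves the points of each $K_i$ by less than $\delta$.

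For the last assertion, multiple transitivity shows that every coset of $\G_0$ contains an element fixing all the $x_i$.
\end{proof}

\begin{lemma}\label{l:nsc}
If $X$ is not simply connected, or if $X=S^2$, then $\ts$ and $\tw$ differ on $\G_0$.
\end{lemma}
\begin{proof}
Suppose first that $\pi_1(X)\neq1$. Choose $r>0$ such that loops of diameter less than $2r$ are inessential. Since $X$ is an ANR, there is $\epsilon<1/4$ such that every element of $\V_\epsilon$ is homotopic to the identity with tracks of diameter less than $r$. For small $\delta<r$ we can split the indices $i$ into two classes $I$ and $J$, so that the $K_i$ in each class have total measure greater than $1/4$.

Push the points $x_i$, $i\in I$, one at a time around essential loops, keeping the other marked points fixed. Doing this with elements supported in cells gives $g\in\G_0$ fixing every $x_i$. Let $g'=agb\in\M_\delta\cap\G_0$ be as in Lemma \ref{l:dense}. There is an isotopy from $\Id$ to $g'$ for which the track of $x\in K_i$, closed up inside $U_i$, is essential exactly when $i\in I$.

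If $g'\in\W_\epsilon\Sm_\epsilon$, there is also a homotopy from $\Id$ to $g'$ whose tracks have diameter less than $r$ for all $x$ outside a set of measure less than $\epsilon$. Together the two homotopies give a map $X\times S^1\to X$ that is essential on one circle $\{x\}\times S^1$ and inessential on another. This is impossible, since $X$ is connected. So $\W_\epsilon\Sm_\epsilon$ contains no set $\M_\delta\cap\G_0$.

Now let $X=S^2$. In a nonsingular chart take disjoint closed discs $D_1,\dots,D_4$, and two smooth simple closed curves $\gamma,\gamma'$ that avoid them and cross exactly twice. Let $\gamma$ enclose just $D_1,D_2$ and let $\gamma'$ enclose just $D_2,D_3$. Dehn twists $T\in\G_0$ supported in thinner and thinner annuli about $\gamma$ converge to $\Id$ in $\tw$.

Suppose that $T=ws$, with $w\in\W_\epsilon$, $s\in\G^0_O$ and $\mu(O)<\epsilon$, where $\epsilon$ is small in terms of $\gamma'$ and the discs. Pick $y_i\in D_i\setminus O$. Then $w$ fixes the $y_i$, and $T\gamma'=ws\gamma'\simeq w\gamma'\simeq\gamma'$ in $S^2\setminus\{y_1,\dots,y_4\}$. But $T\gamma'$ and $\gamma'$ have geometric intersection number $4$ in this surface \cite[Proposition 3.2]{FM}, a contradiction.
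\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Since $\G_0$ is $\ts$-open, $\tw\subseteq\tau_\sigma\subseteq\ts$. In particular $\tau_\sigma$ is Hausdorff and differs from $\tc$ and $\tac$. By Lemma \ref{l:dense}, $q(\M_\delta\cap q^{-1}S)=S$ for all $S\subseteq\Gamma$. So $\sigma$ is the quotient topology of $\tau_\sigma$, and the listed topologies are distinct.

Every $\tau_\sigma$ agrees with $\tw$ on $\G_0$. If $n=2$ or $X$ is not simply connected, Lemma \ref{l:nsc} shows that $\ts$ is missing from the list.

Finally, let $X$ be simply connected with $n\geq4$. By Theorem \ref{B} it remains to consider $\tw\subseteq\tau\subseteq\ts$. Let $\sigma$ be the quotient topology of $\tau$, so that $\tau_\sigma\subseteq\tau$. For the reverse inclusion we use the argument of Merson's lemma (see \cite{DPS}). Given $\U$, Lemma \ref{l:sc} provides a symmetric $\tw$-neighborhood $\M$ of the identity with $\M^2\cap\G_0\subseteq\U$. The set $\M\cap\G_0(\U\cap\M)$ is a $\tau_\sigma$-neighborhood of the identity. Each of its elements has the form $hu$ with $u\in\U\cap\M$ and $h\in\M^2\cap\G_0$, and so lies in $\U^2$. Hence $\tau=\tau_\sigma$.
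\end{proof}

\end{document}
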